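\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Sturm oscillation in higher dimensions]{Sturm oscillation in higher dimensions and the negative spectrum of Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the line, Sturm's oscillation theorem identifies the number $N$ of negative eigenvalues of a Schr\"odinger operator with the largest number $P$ of disjoint regions that each carry a bound state. We prove that in the plane $P\le N\le 3P-2$ for every locally bounded real potential with a bound state. In dimensions $d\ge3$ no function of $P$ bounds $N$, but a linear bound is restored by an arbitrarily small increase of the coupling.

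For $d\ge3$ we also prove a two-sided Cwikel--Lieb--Rozenblum inequality for potentials of arbitrary sign. Up to constants and the same change of coupling, $N$ is the least phase space volume that can be reached by a ground state representation.
\end{abstract}

\maketitle

\section{Introduction}

The negative spectrum of a Schr\"odinger operator $-\Delta-V$ is usually estimated through the size of $V_+$, which ignores any cancellation between wells and barriers. Let $G\subset\R^d$ be open and let $V\in L^\infty_{\mathrm{loc}}(G)$ be real. By a \emph{trial function} we mean a real Lipschitz function with compact support in $G$, and we write
\[
 h_V[u]\coloneqq\int_G\left(|\nabla u|^2-Vu^2\right)\dd x .
\]
For $E\in\R$ let $N_E(V)$ be the supremum of the dimensions of spaces of trial functions on which $h_{V-E}$ is negative definite. When the Dirichlet operator $-\Delta-V$ is semibounded and has discrete spectrum below $-E$, this is its number of eigenvalues below $-E$. For $d\ge3$ the Cwikel--Lieb--Rozenblum inequality (see \cite{FLW}) bounds it by the classical phase space volume,
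\begin{equation}\label{eq:CLR}
 N_E(V)\le C_d\int_G (V-E)_+^{d/2}\dd x .
\end{equation}

If $V$ oscillates, the right side can be infinite while the left side is finite. Read \cite{Read} showed that a potential equal to $\lambda|x|^{\alpha-2}\sin|x|^\alpha$ near infinity has finitely many negative eigenvalues exactly when $|\lambda|\le\alpha|d-2|/\sqrt2$, and he found their rate of accumulation for larger $|\lambda|$. Almost periodic oscillations were treated by Raikov \cite{Raikov}. The argument in \cite{Read} rests on two tools. One is Sturm's oscillation theorem, which requires separation of variables. The other is a ground state representation, following Combescure and Ginibre \cite{CG}, which requires an explicit approximate solution.

We show that both tools have counterparts for all potentials. Let $P_E(V)$ be the supremum of the numbers $k$ for which there are trial functions $u_1,\dots,u_k$ with pairwise disjoint supports and $h_{V-E}[u_j]<0$. This quantity involves only ground state energies of subdomains. Clearly $P_E(V)\le N_E(V)$, and Sturm's theorem gives equality when $d=1$. In higher dimensions one cannot argue through nodal domains of eigenfunctions, since eigenfunctions of arbitrarily high index may have only two. Our first main result is that the theorem nevertheless survives in the plane.

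\begin{theorem}\label{thm:plane}
Let $G\subset\R^2$ be open, $V\in L^\infty_{\mathrm{loc}}(G)$ real and $E\in\R$. If $N_E(V)\ne0$, then
\begin{equation}\label{eq:plane}
 P_E(V)\le N_E(V)\le 3P_E(V)-2 .
\end{equation}
\end{theorem}

The same potential and the same energy occur on both sides, and nothing is assumed about the sign or decay of $V$ or the shape of $G$. The upper bound is attained for $P_E(V)=1$ and $P_E(V)=2$. We do not determine the best factor for large $P_E(V)$, but it lies between $9/4$ and $3$ (Remark \ref{rem:sharp}).

On a closed orientable surface of genus $g\ge2$ we prove that $N_E(V)\le 3P_E(V)+2g-2$, even if one counts only functions supported in discs and annuli (Theorem \ref{thm:surface}). For the Laplacian, the case in which there are no such functions is contained in the bound on small eigenvalues of Otal and Rosas \cite{OR} and Ballmann, Matthiesen and Mondal \cite{BMM}. These papers, and the work of S\'evennec \cite{Sev} on which they build, are the closest to Theorem \ref{thm:plane} in method. Their arguments rely on nodal domains of negative Euler characteristic that are essential in the surface, and the plane has none. Planar topology has also long been used to bound the multiplicity of a single eigenvalue; see \cite{Cheng} and, recently, \cite{CLZ}.

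For $d\ge3$ there are bounded, compactly supported potentials with $P_0(V)\le2$ and $N_0(V)$ arbitrarily large (Proposition \ref{prop:fail}). This failure disappears under any increase of the coupling, and then more is true. For a positive function $\psi\in C^1(G)\cap H^2_{\mathrm{loc}}(G)$, the ground state representation reads
\begin{equation}\label{eq:gsr}
 h_V[u]=\int_G\left(\psi^2|\nabla(u/\psi)|^2-V_\psi u^2\right)\dd x,
 \qquad V_\psi\coloneqq V+\frac{\Delta\psi}{\psi}.
\end{equation}
With $2^*=2d/(d-2)$, we set
\[
 S_E(V)\coloneqq\inf_\psi\int_G(V_\psi-E)_+^{d/2}\dd x,
 \qquad
 T_E(V)\coloneqq\sup_{u\ne0}\left(\frac{-h_{V-E}[u]}{\|u\|_{2^*}^2}\right)_+^{d/2},
\]
where $u$ runs over trial functions. Up to a constant, $S_E(V)$ is the least phase space volume of an effective potential.

\begin{theorem}\label{thm:high}
For $d\ge3$ there is a constant $C$, depending only on $d$, with the following property. For every open $G\subset\R^d$, every real $V\in L^\infty_{\mathrm{loc}}(G)$, every $E\in\R$ and every $\lambda>1$,
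\begin{gather}
 T_E(V)\le S_E(V)\le C\,P_E(V)\le C\,N_E(V),\label{eq:lower}\\
 N_E(V)\le C(\lambda-1)^{-d/2}\,T_{\lambda E}(\lambda V).\label{eq:upper}
\end{gather}
\end{theorem}

Thus the phase space prediction has the right order for every potential, once the ground state representation is chosen optimally and the coupling is allowed to vary slightly. One positive function $\psi$ certifies an upper bound, and one trial function $u$ certifies a lower bound. Since $\lambda$ may be arbitrarily close to $1$, all four quantities become infinite at exactly the same critical coupling.

For potentials of one sign, upper and lower bounds in terms of cubes go back to Fefferman and Phong \cite{Fef} and Kerman and Sawyer \cite{KS}. For potentials of both signs, Maz'ya and Verbitsky \cite{MV} characterised form boundedness, and Damanik and Remling \cite{DR} estimated one-dimensional potentials by the joint negative spectra of $\pm V$. The bounds in terms of the landscape function in \cite{DFM,BFS} lose a constant factor in the energy, measured from below the spectrum, so they do not resolve the threshold. The inequality $T_0(V)\le CN_0(V)$ is closest to a theorem of Grigor'yan, Nadirashvili and Sire \cite{GNS}, conjectured in \cite{GNY}, which is its analogue for the constant trial function on a compact manifold. For sums of eigenvalues, related lower bounds follow by duality from \cite{LLS}.

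We record one consequence of each theorem. For a bounded open set $G$ with Dirichlet eigenvalues $\lambda_1\le\lambda_2\le\dots$, the minimal partition energy of \cite{HHT} and the higher Cheeger constant are
\[
 \mathfrak L_k\coloneqq\inf\max_{j\le k}\lambda_1(G_j),\qquad
 \mathfrak h_k\coloneqq\inf\max_{j\le k}\frac{\operatorname{Per}(G_j)}{|G_j|},
\]
with the infima taken over disjoint non-empty open sets $G_1,\dots,G_k\subset G$.

\begin{corollary}\label{cor:partition}
For every bounded open $G\subset\R^2$ and every $k\ge2$,
\[
 \max\{\lambda_k,\ \mathfrak h_k^2/4\}\le\mathfrak L_k\le\lambda_{3k-4}.
\]
\end{corollary}

The first inequality is classical and the content is the second. It may be compared with the higher-order Cheeger inequalities of Lee, Oveis Gharan and Trevisan \cite{LOT}, which for planar graphs lose a constant factor in the energy as well as in the index.

The second consequence concerns oscillating potentials of the type studied in \cite{Read}, beyond the critical rate and without radial symmetry.

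\begin{corollary}\label{cor:osc}
Let $d\ge3$. Let $a,\varphi\in C^\infty(\R^d\setminus\{0\})$ be real and positively homogeneous of degrees $\beta\in\R$ and $\alpha>0$, with $a\not\equiv0$ and $\nabla\varphi$ nowhere zero. Suppose that $V\in L^\infty_{\mathrm{loc}}(\R^d)$ equals $a\sin\varphi$ for $|x|\ge1$, and that
\[
 \kappa\coloneqq\max\{2(\alpha-\beta-1),\,-\beta\}\in(0,2).
\]
Then $N_E(V)\asymp E^{d/2-d/\kappa}$ as $E\downarrow0$.
\end{corollary}

Section \ref{sec:BU} contains the topological tools. In Section \ref{sec:plane} we combine them with a lifting of planar sets to $\R^3$ to prove Theorem \ref{thm:plane}, and Section \ref{sec:surface} treats closed surfaces. In Section \ref{sec:gsr} we construct an effective potential of nearly minimal volume. Theorem \ref{thm:high} and the corollaries are proved in Section \ref{sec:high}. The last two sections use only Lemma \ref{lem:bind} and the statement of Theorem \ref{thm:plane} from the earlier ones.

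\section{The Borsuk--Ulam theorem and the size of the negative spectrum}\label{sec:BU}

We have $N_E(V)=N_0(V-E)$, and likewise for $P_E$, $S_E$ and $T_E$. We therefore take $E=0$ in the proofs of the theorems and write $h=h_V$. We call a trial function \emph{negative} if $h[u]<0$, and we say that an open set \emph{binds} if it contains the support of a negative trial function. Then $P_0(V)$ is the largest number of disjoint binding sets.

\begin{lemma}\label{lem:bind}
If $h[u]<0$, then $\{u\ne0\}$ binds. If a union of disjoint open sets binds, then one of them binds.
\end{lemma}

\begin{proof}
The function $(|u|-t)_+$ has compact support in $\{u\ne0\}$, and its energy tends to $h[u]$ as $t\downarrow0$. For the second claim, a compact support meets only finitely many of the sets, and the energy is the sum of their contributions.
\end{proof}

Consider a space with a free involution $b\mapsto-b$. We call a symmetric subset \emph{split} if it admits a continuous odd function with values in $\{\pm1\}$. Preimages of split sets under continuous odd maps are split. The following form of the Borsuk--Ulam theorem is the one used in \cite{Sev,OR,BMM}.

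\begin{lemma}\label{lem:BU}
If $\Sph^{n-1}$ is a union of $k$ split sets, then $n\le k$.
\end{lemma}

\begin{proof}
We may assume that the sets $A_1,\dots,A_k$ are non-empty. Let $A_j^\pm$ be the part of $A_j$ where its odd function equals $\pm1$. Neither part meets the closure of the other. Hence $\dist(\cdot,A_j^-)-\dist(\cdot,A_j^+)$ is a continuous odd function on the sphere with no zero in $A_j$. These functions define an odd map $\Sph^{n-1}\to\R^k\setminus\{0\}$, so $n\le k$ by the Borsuk--Ulam theorem.
\end{proof}

We apply this to the unit sphere $\Sph$, in any Euclidean norm, of a finite-dimensional space of trial functions. Suppose that $K_1,\dots,K_m$ are compact connected sets and that every $u\in\Sph$ is free of zeros on at least one of them. The \emph{pattern} of $u$ is the non-empty set
\[
 \{(i,s)\colon 1\le i\le m,\ s=\pm1,\ su>0\text{ on }K_i\}.
\]
Let $\B$ be the simplicial complex whose faces are the non-empty subsets of patterns. The map $(i,s)\mapsto(i,-s)$ induces a free involution of $|\B|$. Taking barycentric coordinates proportional to $(\min_{K_i}su)_+$ gives a continuous odd map $\Sph\to|\B|$. It therefore suffices to cover $|\B|$ by few split sets.

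The next proposition does this when the faces can be represented by a few contractible sets in a three-dimensional space. Its proof combines the standard carrier argument (see \cite{Mat}), spaces of finitely supported measures as in \cite{BC}, and a stratification by coinciding coordinates in the spirit of \cite{FN}.

\begin{proposition}\label{prop:atoms}
Let $\B'$ be a symmetric subcomplex of $\B$, let $X$ be a metric space and let $P\ge1$ be an integer. Suppose that to each face $\sigma$ of $\B'$ are assigned disjoint compact sets $\Lambda_\sigma^+,\Lambda_\sigma^-\subset X$ such that
\begin{enumerate}
 \item $\Lambda^\pm_{-\sigma}=\Lambda^\mp_\sigma$, and $\Lambda_\sigma^\pm\subset\Lambda_\tau^\pm$ whenever $\sigma\subset\tau$;
 \item $\Lambda_\sigma^+\cup\Lambda_\sigma^-$ has between $1$ and $P$ components, all contractible.
\end{enumerate}
If $X=\R^3$, then $|\B'|$ is a union of $3P-2$ split sets. If $X=Y\times\R$ with $Y$ a finite two-dimensional simplicial complex, then $|\B'|$ is a union of $3P$ split sets.
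\end{proposition}

\begin{proof}
Let $\Gamma_\sigma$ be the space of probability measures supported on at most $P$ points of $(\Lambda_\sigma^+\times\{1\})\cup(\Lambda_\sigma^-\times\{-1\})$, with the weak topology. Contract each component to one of its points and push the measures forward. This does not increase the number of atoms, so it deforms $\Gamma_\sigma$, within itself, into the simplex of all probability measures on a fixed set of at most $P$ points. That simplex is contained in $\Gamma_\sigma$. Hence $\Gamma_\sigma$ is contractible.

We construct a continuous map $b\mapsto\mu_b$ on $|\B'|$ such that $\mu_b\in\Gamma_\sigma$ for $b\in|\sigma|$, and such that $\mu_{-b}$ is $\mu_b$ with all signs reversed. This is done by induction over the skeleta. On the boundary of $\sigma$ the map takes values in $\Gamma_\sigma$ by (1), so it extends to $\sigma$ by contractibility. On $-\sigma$ we define it by symmetry.

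Because $\Lambda_\sigma^+$ and $\Lambda_\sigma^-$ are disjoint, the atoms of $\mu_b$ form a configuration of at most $P$ distinct points of $X$, each carrying a sign. Weak continuity gives the following property.
\begin{itemize}
 \item[$(*)$] If $b_j\to b$, then each point of the configuration at $b$ is a limit of points of the configurations at $b_j$ with the same sign.
\end{itemize}

Let $X=\R^3$, and let $s(b)$ be the sign of the lexicographically first point. This is an odd function of $b$. For $q=1,2,3$ let $n_q(b)$ be the number of distinct projections of the points to the first $q$ coordinates. These functions are even, take values in $\{1,\dots,P\}$, and are lower semicontinuous by $(*)$. Their sum has at most $3P-2$ level sets. We claim that $s$ is continuous on each of them.

Suppose that $b_j\to b$ within a level set. By semicontinuity, $n_q(b_j)=n_q(b)$ for each $q$ and all large $j$. For $q=3$ this says that the correspondence in $(*)$ is a bijection. Points whose first $q$ coordinates differ at $b$ still differ there at $b_j$. Since $n_q$ is unchanged, points whose first $q$ coordinates agree at $b$ must also agree there at $b_j$. Strict inequalities between coordinates persist as well. The bijection therefore preserves the lexicographic order, and $s(b_j)=s(b)$.

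Now let $X=Y\times\R$. Number the vertices of $Y$ from $1$ to $r$, and let $\xi_l(y)$ be the sum of the first $l$ barycentric coordinates of $y$. Then $(\xi_1,\dots,\xi_r)$ embeds $Y$ in $\R^r$, and at each point the $\xi_l$ take at most two values in $(0,1)$. Define $s(b)$ using the lexicographic order of $\R^{r}\times\R$. Let $n(b)$ be the number of points of the configuration, and let $n'(b)$ be the total number of distinct values in $(0,1)$ among their $\xi$-coordinates. Both functions are even and lower semicontinuous, and $1\le n+n'\le3P$. Along a convergent sequence in a level set of $n+n'$, the correspondence in $(*)$ is eventually a bijection which preserves all equalities and strict inequalities among the $\xi$-coordinates and the numbers $0$ and $1$. It again preserves the lexicographic order, so each level set is split.
\end{proof}

\section{Proof of Theorem \ref{thm:plane}}\label{sec:plane}

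A connected planar set need not be contractible, and filling its holes can destroy its disjointness from other sets. We remove this obstacle by using a third dimension. A \emph{block} is a non-empty connected finite union of closed squares of the integer grid.

\begin{lemma}\label{lem:lift}
To every block $K\subset\R^2$ one can assign a compact contractible set $L(K)\subset\R^3$ such that
\[
 K\subset K'\implies L(K)\subset L(K'),\qquad
 K\cap K'=\emptyset\implies L(K)\cap L(K')=\emptyset .
\]
\end{lemma}

\begin{proof}
Write points of the plane as $(x,y)$. For $t\in\R$ and a component $C$ of $K\cap\{x\le t\}$, put
\[
 H(C,t)\coloneqq\conv\{(y,y^2)\colon (t,y)\in C\}\subset\R^2 .
\]
Let $L(K)$ be the union of the sets $\{t\}\times H(C,t)$ over all $t$ and $C$. The first implication is immediate.

Let $C$ and $C'$ be disjoint, compact, polygonally connected subsets of $\{x\le t\}$. We claim that
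\begin{equation}\label{eq:hulls}
 H(C,t)\cap H(C',t)=\emptyset .
\end{equation}
We may assume that both sets meet the line $x=t$. By the Jordan curve theorem, no four points in increasing order on this line belong alternately to $C$ and $C'$. Hence the trace of one of them, say $C'$, lies in an interval $[p,q]$ that avoids the trace of the other. The affine function $(y,z)\mapsto z-(p+q)y+pq$ equals $(y-p)(y-q)$ on the parabola $z=y^2$. It is thus non-positive on $H(C',t)$ and positive on $H(C,t)$. This proves \eqref{eq:hulls}, and with it the second implication.

It remains to prove compactness and contractibility. Let $[j_0,j_1]$ be the projection of $K$ to the $x$-axis, and put $L_j\coloneqq L(K)\cap\{x\ge j\}$. Fix an integer $j$ with $j_0\le j<j_1$. For a component $C$ of $K\cap\{x\le j\}$ let
\[
 H'(C)\coloneqq\conv\{(y,y^2)\colon (j,y)\in C,\ (j+\tfrac12,y)\in K\}\subset H(C,j).
\]
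This compact convex set is non-empty, since otherwise $C$ would be a proper open and closed subset of $K$.

For $j<t<j+1$, the set $K\cap\{x\le t\}$ arises from $K\cap\{x\le j\}$ by attaching the segments $[j,t]\times\{y\}$ with $(j+\frac12,y)\in K$, and it retracts along them. The components of the two sets therefore correspond, and the hulls at $t$ are the sets $H'(C)$. Moreover $\{j+1\}\times H'(C)\subset L_{j+1}$, because the segments issuing from $C$ end in a single component of $K\cap\{x\le j+1\}$. Consequently
\[
 L_j=L_{j+1}\cup\bigcup_C\Big(\big(\{j\}\times H(C,j)\big)\cup\big([j,j+1]\times H'(C)\big)\Big).
\]
The sets $H(C,j)$ are disjoint by \eqref{eq:hulls}. In the plane $x=j$, move each point of $H(C,j)$ along a straight line to the nearest point of $H'(C)$. Then push the prisms $[j,j+1]\times H'(C)$ onto their right faces. This is a deformation retraction of $L_j$ onto $L_{j+1}$. Finally, $L_{j_1}=\{j_1\}\times H(K,j_1)$ is compact, convex and non-empty. Thus $L(K)=L_{j_0}$ is compact and contractible.
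\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
We may assume that $P\coloneqq P_0(V)$ is finite, and we have $P\ge1$. Let $\Sph$ be the unit sphere of an $n$-dimensional space of trial functions on which $h$ is negative definite.

For $u\in\Sph$, Lemma \ref{lem:bind} gives a negative trial function $v$ supported in $\{u\ne0\}$. The closed squares of a sufficiently fine dyadic grid that meet the support of $v$ lie in $\{u\ne0\}$. The energy of $v$ is a sum over the components of their union, so one component $K$ contains the support of a negative trial function. Having no zero on $K$ is an open condition on $u$. By compactness of $\Sph$, there are finitely many such sets $K_1,\dots,K_m$ such that every $u\in\Sph$ is free of zeros on one of them. After a dilation they are all blocks. Let $\B$ be the associated complex.

For a face $\sigma$ of $\B$, let $K_\sigma^\pm$ be the union of the $K_i$ with $(i,\pm1)\in\sigma$. The two unions are disjoint, since some function is positive on the first and negative on the second. Each of their components contains the support of a negative trial function. Together they therefore have between $1$ and $P$ components.

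Let $\Lambda_\sigma^\pm$ be the union of the sets $L(K)$ over the components $K$ of $K_\sigma^\pm$. By Lemma \ref{lem:lift}, the hypotheses of Proposition \ref{prop:atoms} hold with $X=\R^3$. Hence $|\B|$, and therefore $\Sph$, is a union of $3P-2$ split sets. Lemma \ref{lem:BU} gives $n\le3P-2$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $V(x)=4\mu(1+|x|^2)^{-2}$ on $\R^2$. Stereographic projection turns $h$ into the form of $-\Delta_{\Sph^2}-\mu$. Thus $N_0(V)=4$ for $\mu$ slightly above $2$, and $N_0(V)=9$ for $\mu$ slightly above $6$. The spherical caps with first Dirichlet eigenvalue $2$ and $6$ occupy the fractions $1/2$ and $(1-3^{-1/2})/2>1/5$ of the sphere. Caps minimise this eigenvalue among sets of given area \cite{FH}, so $P_0(V)\le2$ in the first case and $P_0(V)\le4$ in the second. The first example gives equality in \eqref{eq:plane}. Placing copies of the second on $k$ large disjoint discs, whose union we take as $G$, gives $N_0(V)=9k$ and $P_0(V)\le4k$.
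\end{remark}

\section{Closed surfaces}\label{sec:surface}

The definitions above make sense on a closed Riemannian surface $\Sigma$. Let $P'_E(V)\le P_E(V)$ be the number obtained when each of the disjoint supports is required to lie in an embedded disc or annulus.

\begin{theorem}\label{thm:surface}
Let $\Sigma$ be a closed, connected, orientable Riemannian surface of genus $g\ge2$. For every real $V\in L^\infty(\Sigma)$ and $E\in\R$,
\[
 N_E(V)\le3P'_E(V)+2g-2 .
\]
\end{theorem}

We will replace Lemma \ref{lem:lift} by curve shortening, and we use the following consequences of Grayson's theorem \cite{Grayson} and the maximum principle. On a closed orientable hyperbolic surface, a smooth simple closed curve remains simple under the flow. If it is null-homotopic it shrinks to a point in finite time. Otherwise it converges in $C^1$, up to parametrisation, to the closed geodesic in its homotopy class. Two disjoint curves stay a positive distance apart on bounded time intervals.

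\begin{proof}
Choose $\Sph$, $K_1,\dots,K_m$ and $\B$ as in the proof of Theorem \ref{thm:plane}, with small closed discs in place of squares. For each index set $I$ such that $K_I\coloneqq\bigcup_{i\in I}K_i$ is connected, choose a compact connected smooth subsurface $M_I$ lying between the neighbourhoods of $K_I$ of radii $|I|\varepsilon$ and $(|I|+\frac12)\varepsilon$. Then $M_I\subset\operatorname{int}M_J$ if $I\subsetneq J$. For small $\varepsilon$, also $M_I\cap M_J=\emptyset$ whenever $K_I\cap K_J=\emptyset$. The indices occurring in a face $\sigma$ divide into maximal sets $I$ with $K_I$ connected, and each of these has a sign. We call the corresponding disjoint surfaces $M_I$ the \emph{pieces} of $\sigma$.

The rest of the argument is topological, so we may equip $\Sigma$ with a hyperbolic metric. For a piece $M$, let $\widehat M$ be its union with those complementary components that are discs. The group $\pi_1(\widehat M)$ injects into $\pi_1(\Sigma)$ and has the same image as $\pi_1(M)$ \cite[Appendix]{BMM}. We call $M$ \emph{small} if this image is trivial or cyclic, that is, if $\widehat M$ is a disc or an annulus. Otherwise $\chi(\widehat M)<0$ and we call $M$ \emph{large}. A piece containing a large piece is large. Thus the faces with only small pieces form a symmetric subcomplex $\B'$.

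We treat $|\B|\setminus|\B'|$ by the method of \cite{OR}. For large $M$, straightening the boundary of $\widehat M$ to geodesics turns its interior into an open set $C(M)$ of area $-2\pi\chi(\widehat M)$. Straightening preserves inclusion and disjointness, since disjoint essential simple curves have disjoint or equal geodesic representatives (see \cite[Chapter 1 and Appendix]{Buser}). For $\sigma\notin\B'$, let $f_\sigma\in L^1(\Sigma)$ be the signed sum of the indicator functions of $C(M)$ over the large pieces of $\sigma$. Then
\[
 f_{-\sigma}=-f_\sigma,\qquad \ell(\sigma)\coloneqq(2\pi)^{-1}\|f_\sigma\|_1\in\{1,\dots,2g-2\}.
\]
If $\sigma\subset\tau$ and $\ell(\sigma)=\ell(\tau)$, then $f_\sigma=f_\tau$. Let $\sigma(b)$ be the smallest face containing $b\in|\B|$. Since $\sigma(b')\supset\sigma(b)$ for $b'$ near $b$, the map $b\mapsto f_{\sigma(b)}$ is locally constant on each level set of $\ell(\sigma(b))$. Assigning opposite signs to the two members of each pair $\pm f_\sigma$ shows that these $2g-2$ level sets are split.

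Each face of $\B'$ has at most $P'_0(V)$ pieces. In particular, $\B'$ is empty if $P'_0(V)=0$. By Proposition \ref{prop:atoms} and Lemma \ref{lem:BU}, it remains to assign to the small pieces compact contractible sets $L(M)\subset Y\times\R$, for a finite two-dimensional complex $Y$, in a way that preserves inclusion and disjointness.

Consider the finitely many closed geodesics $c$ homotopic to the cores of the annuli $\widehat M$. Around each take Fermi coordinates $(\theta,s)$, where $s$ is the signed distance to $c$. Choose $\eta>0$ so that the collars $\{|s|\le3\eta\}$ are embedded and disjoint geodesics have disjoint collars. Form $Y$ by attaching to $\Sigma$ a unit disc $D_c$ along each curve $\{s=\eta\}$. These analytic curves meet in finitely many points, so $Y$ can be triangulated.

Evolve the boundary of each small piece $M$ by curve shortening, and let $M_t$ be the evolved region. A hole is omitted once it has shrunk to a point. If $\widehat M$ is a disc, then $M_t$ is empty after $\widehat M$ has shrunk to a point. The boundaries of strictly nested or of disjoint pieces never meet, so inclusion and disjointness persist. At a sufficiently late time $t_0$ all null-homotopic curves have disappeared, and every remaining region has the form
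\[
 M_{t_0}=\{f_-(\theta)\le s\le f_+(\theta)\},\qquad -\eta<f_-<f_+<\eta,
\]
in the collar of its geodesic $c$. For $t_0\le t\le t_0+2\eta$, let $M_t$ be $M_{t_0}$ translated by $t-t_0$ in the variable $s$. Define $L(M)$ as the track $\bigcup_{0\le t\le t_0+2\eta}M_t\times\{t\}$, to which we add, if $\widehat M$ is an annulus, the plate
\[
 \{(w,t)\in D_c\times\R\colon f_-(w)\le t_0+\eta-t\le f_+(w)\}.
\]
Here $f_\pm$ are extended harmonically to $D_c$. Nested annular pieces have the same geodesic, and disjoint ones have equal or disjoint geodesics. By the maximum principle, $L$ preserves inclusion and disjointness.

The track of a shrinking disc is a cone over the disc, and it retracts onto the track of its boundary. Hence $L(M)$ is a retract of the set $L(\widehat M)$ defined in the same way. If $\widehat M$ is a disc, that set is a cone. If $\widehat M$ is an annulus, its track is the product of an annulus and an interval. Along the interval it deformation retracts onto its part with $s=\eta$ and $t\ge t_0$, which is exactly its intersection with the plate. The plate is a ball. In both cases $L(\widehat M)$ is contractible, and so is its retract $L(M)$.
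\end{proof}

\section{An optimal ground state representation}\label{sec:gsr}

From now on $d\ge3$, and in this section $C$ denotes constants depending only on $d$. We show that all bound states can be removed by a repulsive potential whose phase space volume is controlled by $P_0(V)$.

\begin{proposition}\label{prop:U}
If $P\coloneqq P_0(V)<\infty$, then there is a bounded function $U\ge0$ such that $h_{V-U}[u]\ge0$ for all trial functions $u$, and
\[
 \int U^{d/2}\dd x\le CP .
\]
\end{proposition}

Localising to balls alone would cost one unit of volume for each dyadic scale separating two wells. To avoid this we work with annuli, as is done for positive measures in \cite{GNY}. For $0\le r<R<\infty$ we write
\[
 A=A(a,r,R)\coloneqq\{x\in\R^d\colon r<|x-a|<R\},\qquad A^*\coloneqq A(a,r/2,5R).
\]

\begin{lemma}\label{lem:pierce}
If $1\le P<\infty$, there is a non-empty set $Z\subset\R^d$ of at most $2P$ points which meets $A^*$ for every binding annulus $A$.
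\end{lemma}

\begin{proof}
Take $P$ negative trial functions with disjoint supports. Every binding set meets one of these supports, and $V$ is bounded near them. Hence the outer radii of binding annuli have a positive lower bound. Binding annuli exist, because every compact set lies in an annulus.

Start with $Z=\emptyset$, and call a binding annulus $A$ \emph{free} if $A^*\cap Z=\emptyset$. As long as free annuli exist, choose one, $A=A(a,r,R)$, whose outer radius is at most twice that of any other. Add the points $z_\pm=a\pm Re_1$ to $Z$.

Let $A'=A(a',r',R')$ be free before this step, and suppose that $x\in A\cap A'$. Then $|z_\pm-a'|<2R+R'\le5R'$. If both points satisfied $|z_\pm-a'|\le r'/2$, we would have $|a-a'|\le r'/2$ and $R\le r'/2$. This would give $|x-a'|<r'$, which is false. So one of $z_\pm$ lies in $(A')^*$, and $A'$ is no longer free. The chosen annuli are therefore disjoint, and the process stops after at most $P$ steps.
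\end{proof}

Put $\delta(x)\coloneqq\dist(x,Z)$, and for $x\notin Z$ let
\[
 Z_x\coloneqq\{z\in Z\colon|x-z|\le9\delta(x)\}.
\]
We single out the points from which $Z_x$ does not look like a single point, together with a neighbourhood of them:
\[
 \Theta\coloneqq\{x\notin Z\colon\diam Z_x\ge\delta(x)/2\},\qquad
 \Theta'\coloneqq\{x\notin Z\colon\dist(x,\Theta)\le\delta(x)/2\}.
\]

\begin{lemma}\label{lem:volume}
The function $\delta^{-1}$ is bounded on $\Theta'$, and $\int_{\Theta'}\delta^{-d}\dd x\le C\,\#Z$.
\end{lemma}

\begin{proof}
We use the farthest point ordering \cite{Gonzalez}. Choose $z_1\in Z$ arbitrarily. For $j\ge2$ let $z_j\in Z$ maximise the distance to $\{z_1,\dots,z_{j-1}\}$, and call this distance $r_j$. With $r_1=\infty$, the sequence $r_j$ is non-increasing.

Let $x\in\Theta'$. Choose $y\in\Theta$ with $|x-y|\le\frac23\delta(x)$, so that $\frac13\delta(x)\le\delta(y)\le2\delta(x)$. There are $z,z'\in Z_y$ whose distance $s$ lies between $\delta(y)/2$ and $18\delta(y)$. Thus
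\[
 \delta(x)/6\le s\le36\,\delta(x),\qquad |x-z|\le19\,\delta(x).
\]
Every point of $Z$ is at distance less than $s/3$ from $\{z_j\colon r_j\ge s/3\}$. Applied to $z$ and $z'$, this gives two distinct points of that set at distance less than $5s/3$. The later one, $z_j$, has $j\ge2$, $s/3\le r_j\le5s/3$ and $|z_j-z|\le4s/3$. It follows that
\[
 \Theta'\subset\bigcup_{j\ge2}\{x\colon|x-z_j|\le346\,r_j,\ \delta(x)\ge r_j/60\}.
\]
On each of these sets $\delta^{-1}$ is bounded and the integral of $\delta^{-d}$ is at most $C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:U}]
If $P=0$ we take $U=0$. Otherwise let $Z$ be given by Lemma \ref{lem:pierce}. We use the IMS formula
\[
 h[u]=\sum_jh[\chi_ju]-\int\sum_j|\nabla\chi_j|^2u^2\dd x,\qquad\text{where }\sum_j\chi_j^2=1 .
\]

An open ball $B(x,s)$ lies in the annulus $A=A(a,0,2s)$ whenever $|a-x|=s$, and then $A^*\subset B(x,11s)$. Therefore no ball $B(x,\delta(x)/11)$ binds. Take a Whitney partition of unity on $\R^d\setminus Z$ subordinate to these balls, with $\sum_j|\nabla\chi_j|^2\le C\delta^{-2}$. It gives
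\begin{equation}\label{eq:whitney}
 h[u]\ge-C\int\delta^{-2}u^2\dd x\qquad\text{if $u$ vanishes near $Z$}.
\end{equation}

Next we show that $O\coloneqq\R^d\setminus(Z\cup\Theta)$ is open and does not bind. For $x\in O$, the points of $Z_x$ are at distance less than $\frac32\delta(x)$ from $x$, and the other points of $Z$ are at distance more than $9\delta(x)$. Hence $O$ is open and $Z_x$ is locally constant on it. Fix a value $Z'$ of $Z_x$ and a point $z\in Z'$, and put $r=\diam Z'$ and $R=\dist(z,Z\setminus Z')$. Every $x\in O$ with $Z_x=Z'$ satisfies
\[
 2r<\delta(x)\le|x-z|<\tfrac32\delta(x),\qquad R>\tfrac{15}2\delta(x).
\]
So these points lie in $A=A(z,2r,R/5)$. Since $A^*=A(z,r,R)$ misses $Z$, this annulus does not bind. (If $R=\infty$, we exhaust it by bounded annuli.) Thus $O$ is a disjoint union of open sets that do not bind. By Lemma \ref{lem:bind},
\begin{equation}\label{eq:thin}
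 h[u]\ge0\qquad\text{if $u$ vanishes outside $O$}.
\end{equation}

On $\R^d\setminus Z$ define
\[
 \theta(x)\coloneqq\frac\pi2\min\left\{1,\frac{2\dist(x,\Theta)}{\delta(x)}\right\}.
\]
Then $\theta=0$ on $\Theta$, $\theta=\pi/2$ outside $\Theta'$, and $|\nabla\theta|\le C\delta^{-1}\mathbf 1_{\Theta'}$ almost everywhere. If $u$ vanishes near $Z$, we apply \eqref{eq:thin} to $u\sin\theta$ and \eqref{eq:whitney} to $u\cos\theta$, and find
\[
 h[u]=h[u\sin\theta]+h[u\cos\theta]-\int|\nabla\theta|^2u^2\dd x\ge-\int Uu^2\dd x,
\]
where $U\coloneqq C\delta^{-2}\mathbf 1_{\Theta'}$. By Lemma \ref{lem:volume}, $U$ is bounded and $\int U^{d/2}\dd x\le CP$. A finite set has zero capacity, so the inequality extends to all trial functions.
\end{proof}

\section{Proof of Theorem \ref{thm:high}}\label{sec:high}

We use the Allegretto--Piepenbrink theorem in the following form (see \cite{Agmon}). If $W\in L^\infty_{\mathrm{loc}}(G)$ and $h_W\ge0$ on all trial functions, then $-\Delta\psi=W\psi$ has a positive solution on each component of $G$. By elliptic regularity the solution belongs to $C^1\cap H^2_{\mathrm{loc}}$.

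\begin{proof}[Proof of Theorem \ref{thm:high}]
By \eqref{eq:gsr} and H\"older's inequality,
\[
 -h_V[u]\le\|(V_\psi)_+\|_{d/2}\|u\|_{2^*}^2 ,
\]
which gives $T_0(V)\le S_0(V)$. If $P_0(V)<\infty$, take $U$ from Proposition \ref{prop:U} and a positive solution of $-\Delta\psi=(V-U)\psi$. Then $V_\psi=U$, so $S_0(V)\le CP_0(V)$. This proves \eqref{eq:lower}.

For \eqref{eq:upper}, put $W=\lambda V$ and assume that $\gamma\coloneqq T_0(W)^{2/d}$ is finite. The set
\[
 \mathcal U\coloneqq\{U\in L^{d/2}(G)\colon U\ge0,\ \|U\|_{d/2}\le\gamma\}
\]
is convex and weakly compact. Let $u_1,\dots,u_k$ be trial functions and let $t_i\ge0$ have sum one. The trial function $u=(\sum_it_iu_i^2)^{1/2}$ satisfies $|\nabla u|^2\le\sum_it_i|\nabla u_i|^2$. By the duality of $L^{d/2}$ and $L^{2^*/2}$,
\[
 \max_{U\in\mathcal U}\sum_it_i\,h_{W-U}[u_i]\ge h_W[u]+\gamma\|u\|_{2^*}^2\ge0 .
\]
The sum is affine and continuous in each of $t$ and $U$, and both range over compact convex sets. The minimax theorem \cite{Sion} therefore gives one $U\in\mathcal U$ with $h_{W-U}[u_i]\ge0$ for all $i$. By weak compactness, some $U\in\mathcal U$ satisfies $h_{W-U}\ge0$ on all trial functions. For this $U$,
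\[
 \lambda h_V[u]=(\lambda-1)\int|\nabla u|^2\dd x+h_W[u]\ge(\lambda-1)\,h_{U/(\lambda-1)}[u].
\]
Now \eqref{eq:CLR} yields $N_0(V)\le C_d(\lambda-1)^{-d/2}\gamma^{d/2}$.
\end{proof}

The change of coupling cannot be avoided. The example below realises a complete graph in $\R^3$, following the idea that Colin de Verdi\`ere \cite{CdV} used to produce large multiplicities.

\begin{proposition}\label{prop:fail}
For every $d\ge3$ and $n\ge3$ there is a bounded, compactly supported potential on $\R^d$ with $N_0(V)\ge n$ and $P_0(V)\le2$.
\end{proposition}

\begin{proof}
Let $I_i=[2i,2i+1]$ for $1\le i\le n$, and let $J=[2,2n+1]$. Define
\begin{align*}
 R_i&=(I_i\times J\times[-1,0])\cup(I_i\times I_i\times[0,1])\cup(J\times I_i\times[1,2]),\\
 Q_{ij}&=I_i\times I_j\times[0,1]\qquad(i<j),
\end{align*}
and multiply these sets by $[0,1]^{d-3}$. The $R_i$ are disjoint, have connected interiors and have a common volume $v$. The unit cube $Q_{ij}$ has one face on $R_i$ and the opposite face on $R_j$. Let $R$ and $Q$ be the respective unions, and let $B$ be an open ball containing both.

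For small $\eta>0$ choose a smooth function $\psi>0$, constant outside a compact set, with
\[
 \psi^2\ge\mathbf 1_R+\eta\mathbf 1_Q\ \text{ a.e.},\qquad
 \int_B(\psi^2-\mathbf 1_R-\eta\mathbf 1_Q)\dd x\le\eta^2 .
\]
Put $\mu=n+\frac12$ and $V=\eta\mu v^{-1}\psi^{-2}\mathbf 1_R-\Delta\psi/\psi$. By \eqref{eq:gsr},
\begin{equation}\label{eq:rooms}
 h[\psi f]=\int\psi^2|\nabla f|^2\dd x-\frac{\eta\mu}v\int_Rf^2\dd x .
\end{equation}
For $c\in\R^n$ choose, linearly in $c$ and independently of $\eta$, a Lipschitz function $f$ supported in $B$ which equals $c_i$ on $R_i$ and is affine on each $Q_{ij}$. Since
\begin{equation}\label{eq:Kn}
 \sum_{i<j}(c_i-c_j)^2=n|c|^2-\Big(\sum_ic_i\Big)^2,
\end{equation}
we get $h[\psi f]\le(-\eta/2+O(\eta^2))|c|^2$. Thus $N_0(V)\ge n$ for small $\eta$.

Suppose that $P_0(V)\ge3$ along a sequence $\eta\to0$. Then there are $f_1,f_2,f_3\ge0$ with disjoint supports, $h[\psi f_l]<0$ and $\int_Rf_l^2\dd x=v$. By \eqref{eq:rooms},
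\[
 \int_R|\nabla f_l|^2\dd x\le\eta\mu,\qquad\int_Q|\nabla f_l|^2\dd x\le\mu .
\]
These functions are bounded in $H^1$ on the interior of $R\cup Q$, so a subsequence converges weakly there and strongly in $L^2$. The limits, again denoted $f_l$, satisfy $f_lf_m=0$ for $l\ne m$. They take constant values $c_{l,i}\ge0$ on $R_i$, the vectors $c_l$ are non-zero, and $\int_Q|\nabla f_l|^2\dd x\le\mu|c_l|^2$. Rescale them so that $\sum_ic_{l,i}=1$, which implies $|c_l|\le1$.

For each $i$ at most one of the $c_{l,i}$ is non-zero. The Dirichlet integral over $Q_{ij}$ of a function that is constant on the two end faces is at least the squared difference of its values there. We apply this to $f_l-f_m$ if $c_{l,i}c_{m,j}>0$ for some $l\ne m$, and to each $f_l$ otherwise. In both cases
\[
 \sum_l\int_{Q_{ij}}|\nabla f_l|^2\dd x\ge\sum_l(c_{l,i}-c_{l,j})^2+2\sum_{l\ne m}c_{l,i}c_{m,j}.
\]
Summed over $i<j$, the last term equals $\sum_{l\ne m}\sum_{i,j}c_{l,i}c_{m,j}=6$. With \eqref{eq:Kn} we obtain
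\[
 \mu\sum_l|c_l|^2\ge n\sum_l|c_l|^2-3+6 .
\]
Hence $\sum_l|c_l|^2\ge6$, which contradicts $|c_l|\le1$.
\end{proof}

It remains to prove the two corollaries.

\begin{proof}[Proof of Corollary \ref{cor:partition}]
The variational principle gives $\lambda_k\le\mathfrak L_k$. Cheeger's inequality, applied in each set of a partition, gives $\mathfrak h_k^2/4\le\mathfrak L_k$. If $V$ is a constant larger than $\lambda_{3k-4}$, then $N_0(V)\ge3k-4$. Theorem \ref{thm:plane} gives $P_0(V)\ge k-\frac23$, and so $P_0(V)\ge k$. This means that $\mathfrak L_k<V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:osc}]
Constants may now depend on $V$. For the upper bound we take $\lambda=2$ in Theorem \ref{thm:high}. If $\kappa=-\beta$, let $\psi=1$. Otherwise let $\psi=e^\Phi$, where $\Phi$ is smooth and equals $2a|\nabla\varphi|^{-2}\sin\varphi$ for $|x|\ge1$. In the latter case
\[
 2V+\Delta\Phi=O(|x|^{\beta-\alpha}),\qquad|\nabla\Phi|^2=O(|x|^{-\kappa}),\qquad\alpha-\beta=1+\kappa/2>\kappa .
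\]
In both cases $(2V)_\psi\le C|x|^{-\kappa}$, and therefore
\[
 N_E(V)\le CS_{2E}(2V)\le C\int_{\R^d}(C|x|^{-\kappa}-2E)_+^{d/2}\dd x\le CE^{d/2-d/\kappa}.
\]

For the lower bound fix $\chi\in C_0^\infty(\{1<|y|<2\})$ with $a\chi\not\equiv0$. For $0<t\le1\le R$ let $\tau=tR^{-\kappa-\beta}\le1$, and define
\[
 u(Ry)\coloneqq\chi(y)\big(1+\tau a(y)\sin(R^\alpha\varphi(y))\big).
\]
Since $\nabla\varphi\ne0$, integrals of fixed smooth functions with compact support away from the origin against $e^{ijR^\alpha\varphi}$, $j\ne0$, decay faster than any power of $R$. Hence
\[
 R^{-d}\int Vu^2\dd x=tR^{-\kappa}\int a^2\chi^2\dd y+O(R^{-2}).
\]
The definition of $\kappa$ gives $\tau^2R^{2\alpha-2}\le t^2R^{-\kappa}$. With $E=t^2R^{-\kappa}$ it follows that
\[
 R^{-d}\int\left(|\nabla u|^2+Eu^2\right)\dd x\le C\left(R^{-2}+t^2R^{-\kappa}\right).
\]
Fix $t$ small. For large $R$ we then have $-h_{V-E}[u]\ge cR^{d-\kappa}$, while $\|u\|_{2^*}^2\le CR^{d-2}$. By \eqref{eq:lower},
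\[
 N_E(V)\ge cT_E(V)\ge cR^{(2-\kappa)d/2}\ge cE^{d/2-d/\kappa}.\qedhere
\]
\end{proof}

\end{document}
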